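\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\p}{\partial}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}
\newtheorem{notion}{Notion}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\begin{center}
{\LARGE\bf Automatic Locality of Transformations\\[.5ex]
between Nonlinear Diffusion--Convection Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Using the high-frequency behaviour of linearized flows, we describe transformations between periodic equations $f(x)u_t=(D(u)u_x)_x+K(u)u_x$, and between their analogues on closed manifolds, without postulating any form for the transformations. If the diffusivity depends on $u$, every $C^1$ diffeomorphism of Sobolev spaces that takes solutions to solutions is a point transformation. Under one more nondegeneracy condition we treat $C^2$ diffeomorphisms of spaces of smooth functions, which may lose derivatives. They act on each solution by a conformal point transformation in dimension $n\ge2$ and satisfy explicit B\"acklund relations for $n=1$. For $f=1$ and analytic $D$, $K$, two equations are related by such a map if and only if they are related by a potential equivalence transformation.
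\end{abstract}

\section{Introduction}

A classification of differential equations is only as strong as the set of transformations it takes into account. In group analysis their form is fixed beforehand: the new variables are functions of the old ones, and possibly of finitely many derivatives and potentials. This assumption produces the determining equations. It also means that equations declared inequivalent might be related by an integral transformation, by a scattering map or by an operator with no formula at all.

We remove this assumption for the class
\begin{equation}\label{e1}
f(x)u_t=(D(u)u_x)_x+K(u)u_x,\qquad f>0,\quad D>0,
\end{equation}
with periodic boundary conditions. Our arguments apply to the wider classes
\begin{gather}
u_t=\Div(a(t,x,u)\nabla u)+b(t,x,u)\cdot\nabla u+c(t,x,u),\qquad a>0,\label{e2}\\
u_t=a^{ij}(t,x,u)\nabla_i\nabla_ju+c(t,x,u,\nabla u),\qquad (a^{ij})>0,\label{e3}
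\end{gather}
on a closed Riemannian manifold of any dimension.

Point symmetries of the nonlinear heat equation were found by L.V.~Ovsiannikov (1959, \cite{Ov}). R.O.~Popovych and N.M.~Ivanova \cite{PI1} classified those of~\eqref{e1} and posed the problem of finding all local transformations between pairs of such equations. The Cole--Hopf substitution and the linearization of the case $D=u^{-2}$ \cite{BK} show that nonlocal transformations occur too. They are usually sought by means of potentials (G.W.~Bluman, G.J.~Reid and S.~Kumei, 1988, \cite{BRK}) or coverings (I.S.~Krasil'shchik and A.M.~Vinogradov, 1989, \cite{KV}). For $f=1$, I.G.~Lisle (1992, \cite{Li}) constructed a group of potential equivalence transformations, and it was shown in \cite{PI2} that this group accounts for the known nonlocal examples.

None of these methods can exclude transformations of another kind. Following Bluman, one may regard any map of the solution space to itself as a symmetry and ask for all of them. S.C.~Anco (2026, \cite{An}) treated this question for the linear heat equation, which has a great many nonlocal symmetries. Linearization theorems in dynamics also suggest an abundance of transformations. A $C^2$ contraction in finite dimensions is locally $C^1$-linearizable \cite{Ha}, and some semilinear parabolic flows are topologically linearizable \cite{Lu,LLS}, although Hartman's $C^1$ theorem can fail in Hilbert space \cite{RS}. The closest rigidity result that we know is that of W.~Arendt, M.~Biegert and A.F.M.~ter~Elst \cite{ABE}. It concerns linear heat semigroups and assumes the intertwining map to be a linear order isomorphism.

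The goal of this paper is to show that, for nonlinear diffusion, differentiability alone forces locality. The reason is that a short wave placed on a solution $u$ is damped at the rate $a(t,x,u)|\xi|^2$. A differentiable change of unknown cannot alter such exponential rates, and they record the values of $u$.

Several tools are borrowed. We use the Dirichlet quotient of Agmon and Nirenberg \cite{AN}. Rapidly decaying directions have been studied for $t\to\infty$ in \cite{FS,LLS}, whereas we work on short time intervals. In one dimension our invariant $V$ is the integral of the first canonical density of the symmetry approach \cite{MSS}. The recovery of a point map from disjointness of supports is a classical argument of Banach--Stone type, and its recovery from an algebra of pseudodifferential operators is in the spirit of \cite{DS}.

The plan is as follows. Section~\ref{s2} defines the transformations, and Section~\ref{s3} states the locality theorems. Section~\ref{s4} gives the resulting classification of one-dimensional equations. The proofs occupy Sections~\ref{s5}--\ref{s7}.

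\section{Transformations of phase spaces}\label{s2}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge1$. All coefficients are smooth and are defined for $t$ and $u$ in open intervals. We write $\|\cdot\|_k$ for the norm of $H^k(M)$ and $\|\cdot\|=\|\cdot\|_0$. A tilde marks the objects of a second equation, posed on a manifold $\tilde M$.

We use the standard local theory of~\eqref{e3} \cite[Ch.~15]{Ta3}. For an integer $s>n/2+2$ the Cauchy problem has a unique local solution in $C([t_0,t_1];H^s)$. It is smooth for $t>t_0$, and up to $t_0$ if the data are smooth. Near smooth data it depends smoothly on the data in $H^s$, by the implicit function theorem in $L^2_tH^{s+1}\cap H^1_tH^{s-1}$.

\begin{notion}
Let $\mathcal P$, $\tilde{\mathcal P}$ be phase spaces of two equations and let $\cO\subset\mathcal P$ be open and nonempty. A \emph{transformation} is a family of homeomorphisms $\Phi_t$ of $\cO$ onto open subsets of $\tilde{\mathcal P}$ such that $\tilde u(t)=\Phi_t(u(t))$ solves the second equation whenever $u\colon[t_0,t_1]\to\cO$ solves the first one.
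\end{notion}

No regularity in $t$ is assumed. An increasing smooth change of time $\tilde t=T(t)$ can be absorbed in the coefficients of \eqref{e2} or \eqref{e3}, so we take $\tilde t=t$.

\begin{notion}
A transformation is \emph{strong} if $\mathcal P=H^s(M)$ and $\tilde{\mathcal P}=H^{\tilde s}(\tilde M)$, with integers $s>n/2+2$ and $\tilde s>\tilde n/2+2$, and each $\Phi_t$ is a $C^1$ diffeomorphism in the sense of Fr\'echet.

It is \emph{weak} if $\mathcal P=C^\infty(M)$, $\tilde{\mathcal P}=C^\infty(\tilde M)$ and each $\Phi_t$ is a $C^2$ diffeomorphism. Here $C^2$ means that the directional derivatives of order at most two exist and are jointly continuous \cite{Ham}. For weak transformations we also allow both phase spaces to be level sets of conserved masses $\int fu$ and $\int\tilde f\tilde u$ with smooth positive weights.
\end{notion}

A weak transformation may lose any number of derivatives, and no tame estimates are required.

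Let $u(t)$ and $\tilde u(t)$ be corresponding smooth solutions. Denote the propagators of the linearized equations by $E(t,t')$ and $\tilde E(t,t')$, and put $A_t=d\Phi_t(u(t))$. The chain rule gives
\begin{equation}\label{int}
A_tE(t,t')=\tilde E(t,t')A_{t'},\qquad t\ge t'.
\end{equation}

\section{Results on locality}\label{s3}

\begin{theorem}\label{t1}
Consider two equations of form~\eqref{e3} for which the tensors $\p_ua^{ij}$ and $\p_{\tilde u}\tilde a^{ij}$ vanish nowhere. Every strong transformation between them with convex domain $\cO$ is a point transformation:
\[
\tilde x=X(t,x),\qquad \tilde u=U(t,x,u).
\]
Here $X$ and $U$ are smooth, $U_u\ne0$, and each $X(t,\cdot)\colon M\to\tilde M$ is a diffeomorphism.
\end{theorem}

Thus equations~\eqref{e1} with $D_u\neq0$ have no strong symmetries or equivalences other than point ones, which are the subject of \cite{PI1}. The hypothesis is needed, since every real Fourier multiplier that is bounded together with its inverse is a strong symmetry of $u_t=u_{xx}$.

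To treat weak transformations, we attach to an equation~\eqref{e2}, a time $t$ and a function $u$ the metric $g_u=g/a(t,x,u(x))$ and its volume
\[
V(t,u)=\int_Ma(t,x,u(x))^{-n/2}\,dx .
\]

\begin{theorem}\label{t2}
For any weak transformation between equations of form~\eqref{e2} we have $\tilde n=n$ and $\tilde V(t,\Phi_t(u))=V(t,u)$.
\end{theorem}

Put $q=\p_u^2(a^{-n/2})$. If $q\ne0$, define a vector field $\beta$ and quadratic forms $p_j$ on $T^*M$ by
\begin{equation}\label{pj}
\beta=b+a_u\nabla u-a\nabla\ln|q|,\qquad p_0=a|\xi|^2,\qquad p_{j+1}=(\p_t-\mathcal L_\beta)p_j .
\end{equation}
Here $\mathcal L$ is the Lie derivative, derivatives in $t$ and $x$ are total, and $u_t$ is eliminated by the equation. So $p_j=p_j[u]$ is an explicit differential expression in $u$ of order at most $2j$.

\begin{theorem}\label{t3}
Consider two equations of form~\eqref{e2} for which $q$ and $\tilde q$ vanish nowhere. If $n\ge2$, assume the same of $a_u$ and $\tilde a_{\tilde u}$. Let $\Phi$ be a weak transformation between them. Then for each $t$ and $u\in\cO$ there is a diffeomorphism $X\colon M\to\tilde M$ such that $\tilde u=\Phi_t(u)$ satisfies
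\begin{equation}\label{loc}
X_*\,p_j[u]=\tilde p_j[\tilde u],\qquad j=0,1,2,\dots
\end{equation}
\end{theorem}

For $n\ge2$ the case $j=0$ says that $X$ is conformal, $X^*\tilde g=\Omega\,g$, and that
\[
\tilde a\bigl(t,X(x),\tilde u(X(x))\bigr)=\Omega(x)\,a(t,x,u(x)).
\]
Conformal diffeomorphisms between closed manifolds form a finite-dimensional family. Hence $\tilde u$ is obtained from $u$ by a point transformation, and only its finitely many parameters can be nonlocal. They can indeed be nonlocal, as translation on a torus by a function of the mass shows. If the conformal group of $M$ is trivial, then $X$ is independent of $t$ and $u$, and $\Phi$ is a single point transformation.

For $n=1$ the cases $j=0,1$ are ordinary differential equations for $X$ and $\tilde u\circ X$, whose coefficients are local in $u$. These are B\"acklund relations.

\section{Classification of one-dimensional equations}\label{s4}

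For $f=1$ introduce a potential by $z_x=u$, $z_t=Du_x+\psi(u)$, where $\psi_u=K$. Up to translations, the \emph{potential equivalence transformations} (PETs) with $\tilde t=t$ are \cite{Li,PI2}
\begin{equation}\label{pet}
\begin{split}
&\tilde x=c_1x+c_2z+c_5t,\qquad \tilde z=c_3x+c_4z+c_6t,\qquad c_0:=c_1c_4-c_2c_3\ne0,\\
&\tilde u=\frac{c_3+c_4u}{c_1+c_2u},\qquad \tilde D=(c_1+c_2u)^2D,\qquad
\tilde\psi=\frac{c_0\psi}{c_1+c_2u}+c_6-c_5\tilde u .
\end{split}
\end{equation}
Equivalence under a PET or a point transformation is understood, as usual, on some interval of values of $u$. Put $r=D^{-1/2}$. If $r_{uu}\ne0$, define a new variable $v$ and the quantities $\eps$, $S$ by
\begin{equation}\label{vS}
dv=\sqrt{|r_{uu}|/r}\;du,\qquad \eps=\sign r_{uu},\qquad S=\tfrac12\,\p_v\ln|r^3r_{uu}| .
\end{equation}
By~\eqref{curve} below, $S$ is constant exactly when a PET reduces $D$ to $u^\mu$, $e^u$ or $e^{\mu\arctan u}/(1+u^2)$.

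\begin{theorem}\label{t4}
Consider two equations of form~\eqref{e1} with analytic coefficients, for which $r_{uu}$ and $\tilde r_{\tilde u\tilde u}$ vanish nowhere.

{\rm(a)} Let $f=\tilde f=1$. There is a weak transformation between the equations, posed on circles of some lengths, if and only if they are related by a PET~\eqref{pet}.

{\rm(b)} Let $f$, $\tilde f$ be periodic and let $S$ be nonconstant. If there is a weak transformation between the equations, then either they are point equivalent, or $f$ and $\tilde f$ are constant and the equations, divided by these constants, are related by a PET.
\end{theorem}

For $D=u^\mu$ we have $\eps S^2=4(\mu+1)^2/(\mu(\mu+2))$, and this number is invariant under PETs. The hodograph transformation $\tilde x=z$, $\tilde z=x$ replaces $\mu$ by $-2-\mu$. This gives the following statement.

\begin{corollary}
Let $\mu,\tilde\mu\notin\{0,-2\}$. The positive periodic flows of $u_t=(u^\mu u_x)_x$ and $u_t=(u^{\tilde\mu}u_x)_x$ are related by some weak transformation if and only if $\tilde\mu=\mu$ or $\tilde\mu=-2-\mu$.
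\end{corollary}

In particular, Theorem~\ref{t1} does not extend to weak transformations.

\section{Proof of Theorems~\ref{t1} and~\ref{t2}}\label{s5}

We take the time under consideration as $t=0$. Let $L(t)$ be a smooth family of classical pseudodifferential operators of order two with principal symbol $-p(t)$, where $p=a^{ij}\xi_i\xi_j$. This includes the linearization along a smooth solution and its conjugates by $(1-\Delta)^{s/2}$. Write $L=-B+R$, where $B(t)=1-\nabla_ia^{ij}\nabla_j$ and $R$ has order one. For a solution of $\dot w=Lw$ put $N(t)=\langle B(t)w,w\rangle/\|w\|^2$.

\begin{lemma}\label{l1}
For each $\delta\in(0,1)$ there is $\tau_0>0$ such that a solution on $[t_1,t_2]\subset[0,\tau_0]$ with $w(t_1)\ne0$ does not vanish and satisfies
\begin{equation}\label{lc}
(1-\delta)(t_2-t_1)N(t_2)-1\le\ln\frac{\|w(t_1)\|}{\|w(t_2)\|}\le(1+\delta)(t_2-t_1)N(t_1)+1 .
\end{equation}
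The same holds for the adjoint equation in reversed time. Moreover,
\begin{equation}\label{fr}
\|E(t,0)-e^{-tB(0)}\|_{L^2\to L^2}\le C\sqrt t .
\end{equation}
\end{lemma}

\begin{proof}
We follow \cite{AN}. We have $\|Rw\|^2+\|R^*w\|^2+|\langle\dot Bw,w\rangle|\le C\langle Bw,w\rangle$. Normalizing $\|w\|=1$ at the given instant, we find
\[
\dot N=\langle\dot Bw,w\rangle-2\|(B-N)w\|^2+2\,\mathrm{Re}\langle(B-N)w,Rw\rangle\le CN .
\]
Also $|(\ln\|w\|)^{\displaystyle\cdot}+N|\le CN^{1/2}\le\delta N/2+C_\delta$. Integration over a short interval gives~\eqref{lc}.

The difference $e=w-e^{-tB(0)}w(0)$ solves $\dot e=-B(0)e+(B(0)-B(t))w+Rw$. Since $R\colon L^2\to H^{-1}$ is bounded, $(\|e\|^2)^{\displaystyle\cdot}\le Ct^2\|w\|_1^2+C\|w\|^2$. The energy estimate $\sup\|w\|^2+\int\|w\|_1^2\,dt\le C\|w(0)\|^2$ now gives~\eqref{fr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $\lambda_k(t)$ be the eigenvalues of $B(t)$, and $\lambda_k=\lambda_k(0)$. Fix $\delta$ and take $\tau$ so small that Lemma~\ref{l1} applies to both equations and $\lambda_k(t)\ge(1-\delta)\lambda_k$ for $t\le\tau$. Put $\tau'=(1-\delta)\tau$, and let $\sigma_k$ be the $k$th singular value of $E(\tau',0)$. The left inequality in~\eqref{lc}, applied on the span of the first $k$ right singular vectors, and the minimax principle give
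\[
\sigma_k\le\exp\bigl(1-(1-\delta)^3\tau\lambda_k\bigr).
\]
By continuity on $C^\infty$ there is $m$ such that $\|A_\tau w\|\le C\|w\|_m$ and $\|A_0^{-1}\tilde w\|\le C\|\tilde w\|_m$. In the span of the first $k+1$ eigenfunctions of $\tilde B(0)$ choose a unit vector $\tilde w$, tangent to $\tilde{\mathcal P}$, such that $A_0^{-1}\tilde w$ is orthogonal to the first $k-1$ singular vectors. The operator $E(\tau,\tau')\colon L^2\to H^m$ is bounded. Therefore \eqref{lc} and~\eqref{int} yield
\[
e^{-(1+\delta)\tau\tilde\lambda_{k+1}-1}\le\|\tilde E(\tau,0)\tilde w\|
=\|A_\tau E(\tau,0)A_0^{-1}\tilde w\|\le C\sigma_k\tilde\lambda_{k+1}^{m/2},
\]
with $C$ independent of $k$. As $\delta$ is arbitrary, $\limsup\lambda_k/\tilde\lambda_{k+1}\le1$. The same holds with the equations interchanged. Weyl's law $\lambda_k\sim C_n(k/V)^{2/n}$ completes the proof.
\end{proof}

For a strong transformation we identify $H^s$ and $H^{\tilde s}$ with $L^2$ by powers of $1-\Delta$. Then the $A_t$ become bounded invertible operators between $L^2$ spaces. Write $A=A_0$ and $B=B(0)$, and denote spectral projections by $\one(\cdot)$.

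\begin{lemma}\label{l2}
If $0<\mu<\lambda$, then $\|\one(h^2\tilde B\le\mu)\,A\,\one(h^2B\ge\lambda)\|\to0$ as $h\to0$.
\end{lemma}

\begin{proof}
Choose $\nu$ and $\delta$ such that $\vartheta\mu<\nu$ and $\vartheta\nu<\lambda$, where $\vartheta=(1+\delta)/(1-\delta)$. Fix $\tau$ for which Lemma~\ref{l1} applies to both equations, and put $\Pi=\one\bigl(|E(\tau,0)|\le e^{-\nu\tau/h^2}\bigr)$. It suffices to prove that
\[
\|\one(h^2B\ge\lambda)(1-\Pi)\|\to0,\qquad \|\one(h^2\tilde B\le\mu)A\Pi\|\to0 .
\]
Below $t_1=\sigma h^2$, where $\sigma$ is large and fixed.

Let $w=(1-\Pi)w$ be a unit vector. Then $w=E(\tau,0)^*z$ with $\|z\|\le e^{\nu\tau/h^2}$. Apply~\eqref{lc} in reversed time to $z(t)=E(\tau,t)^*z$. If $\|z(t_1)\|\ge1$, the left inequality on $[t_1,\tau]$ gives $(1-\delta)(\tau-t_1)N(t_1)\le\nu\tau h^{-2}+1$. The right inequality on $[0,t_1]$ then gives $\|z(t_1)\|\le e^{\vartheta\nu\sigma+2}$ for small $h$. So this bound holds in all cases. By~\eqref{fr}, $w=e^{-t_1B}z(t_1)+o(1)$, and hence
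\[
\|\one(h^2B\ge\lambda)w\|\le e^{2-\sigma(\lambda-\vartheta\nu)}+o(1)
\]
uniformly in $w$. Letting $\sigma\to\infty$ proves the first claim.

Suppose that the second claim fails. Then along a sequence $h\to0$ there are unit vectors $w=\Pi w$ with $\|\one(h^2\tilde B\le\mu)Aw\|\ge c>0$. Put $\tilde w(t)=\tilde E(t,0)Aw$. By~\eqref{fr}, $\|\tilde w(t_1)\|\ge\frac c2e^{-\sigma\mu}$ for small $h$. By~\eqref{lc} on $[0,t_1]$, we get $(1-\delta)h^2\tilde N(t_1)\le\mu+C_1/\sigma$, where $C_1$ is independent of $\sigma$. Then~\eqref{lc} on $[t_1,\tau]$ gives
\[
\|\tilde w(\tau)\|\ge c_\sigma\exp\bigl(-\vartheta(\mu+C_1/\sigma)\tau h^{-2}\bigr).
\]
For large $\sigma$ this contradicts the bound $\|\tilde w(\tau)\|\le\|A_\tau\|e^{-\nu\tau/h^2}$, which follows from~\eqref{int}.
\end{proof}

Call $u\in\cO$ \emph{regular} if it is the value at $t=0$ of a solution in $\cO$ defined on a two-sided neighbourhood of $0$. This solution and its image are then smooth near $t=0$. Regular points are dense, because the solution with smooth data $u$ at time $-\eta$ has a value at $0$ that tends to $u$ as $\eta\to0$. Put $p_u(x,\xi)=a^{ij}(0,x,u(x))\xi_i\xi_j$ and $\tilde u=\Phi_0(u)$.

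\begin{lemma}\label{l3}
Each point of $\cO$ has a neighbourhood such that, for $u_1,\dots,u_4$ in it, the maps $(p_{u_1},\dots,p_{u_4})$ on $T^*M$ and $(\tilde p_{\tilde u_1},\dots,\tilde p_{\tilde u_4})$ on $T^*\tilde M$ have the same range in $\mathbb R^4$.
\end{lemma}

\begin{proof}
By continuity and ellipticity we may assume that the $u_i$ are regular. Let $A_i$, $B_i$, $\tilde B_i$ be the corresponding operators at $t=0$. As $d\Phi_0$ is continuous in norm, we can choose the neighbourhood so that
\begin{equation}\label{small}
\sum_i\bigl(\|A_i-A_1\|\,\|A_1^{-1}\|+\|A_1\|\,\|A_i^{-1}-A_1^{-1}\|\bigr)\le\tfrac12 .
\end{equation}
Fix $(x_0,\xi)$ with $\xi\ne0$ and put $\lambda_i=p_{u_i}(x_0,\xi)$. In a chart, let $w_h$ be the $L^2$-normalization of $\varphi((x-x_0)/\sqrt h)e^{i\xi\cdot x/h}$, where $\varphi$ is a bump function. Then $\|(h^2B_i-\lambda_i)w_h\|\to0$.

Given $\eta>0$, take smooth partitions of unity $\chi_i^-+\chi_i^0+\chi_i^+=1$ on $\mathbb R$, with supports in $(-\infty,\lambda_i)$, $(\lambda_i-\eta,\lambda_i+\eta)$ and $(\lambda_i,\infty)$. We use the same letters for these functions of $h^2\tilde B_i$. They are semiclassical pseudodifferential operators with principal symbols $\chi_i^\bullet(\tilde p_{\tilde u_i})$, so they commute up to $O(h)$ \cite[Ch.~14]{Zw}. Lemma~\ref{l2} gives $\chi_i^-A_iw_h\to0$. The same lemma for $A_i^{-1}$ gives, after taking adjoints, $\chi_i^+(A_i^*)^{-1}w_h\to0$.

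Put $y=A_1w_h$ and $y'=(A_1^*)^{-1}w_h$, so that $\langle y,y'\rangle=1$. Use the identity
\[
1-\chi_1^0\cdots\chi_4^0=\sum_i\chi_1^0\cdots\chi_{i-1}^0(\chi_i^-+\chi_i^+),
\]
letting $\chi_i^-$ act on $y$ and $\chi_i^+$ on $y'$. By~\eqref{small}, $|1-\langle\chi_1^0\cdots\chi_4^0y,y'\rangle|\le\frac12+o(1)$. Hence the principal symbol of $\chi_1^0\cdots\chi_4^0$ is not identically zero. So there is a covector at which $|\tilde p_{\tilde u_i}-\lambda_i|<\eta$ for all $i$. Letting $\eta\to0$ gives one inclusion of the ranges. The other is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
We return to the spaces $H^s$ and $H^{\tilde s}$. Take $u,u'$ in a neighbourhood from Lemma~\ref{l3} and put $A=d\Phi_0(u)$, $A'=d\Phi_0(u')$. Apply the lemma to $u$, $u+\eta w$, $u'$, $u'+\eta w'$, form the quotients $(p_{u+\eta w}/p_u-1)/\eta$ and $(p_{u'+\eta w'}/p_{u'}-1)/\eta$, and let $\eta\to0$. With $\gamma_u=\p_ua^{ij}\xi_i\xi_j/p_u$, we find that the maps
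\[
(\gamma_uw,\ \gamma_{u'}w')\qquad\text{and}\qquad(\tilde\gamma_{\tilde u}Aw,\ \tilde\gamma_{\tilde u'}A'w')
\]
have the same range on nonzero covectors. In every fibre each $\gamma$ is a nonzero rational function. Therefore $\max|Aw|\le C\max|w|$, likewise for $A'$, and $ww'=0$ implies $(Aw)(A'w')=0$.

Fix $y\in\tilde M$. The functionals $w\mapsto(Aw)(y)$ and $w'\mapsto(A'w')(y)$ are thus measures, and they are nonzero since $A$ and $A'$ are onto. If their supports contained points $x\ne x'$ respectively, test functions with disjoint supports would give a contradiction. So both are supported at the same single point $Y(y)$. Since $\cO$ is connected, at each time $t$ we obtain
\begin{equation}\label{wc}
d\Phi_t(u)w=\omega\cdot(w\circ Y_t),\qquad \omega\ne0,
\end{equation}
where $Y_t$ does not depend on $u$. The same argument for $A^{-1}$ shows that $Y_t$ has an inverse $X_t$. Integrating~\eqref{wc} along segments in $\cO$, we see that $\Phi_t(u)(X_t(x))$ depends only on $t$, $x$ and $u(x)$. Call it $U(t,x,u(x))$.

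It remains to prove smoothness. Fix a regular $u$ and consider solutions $w(t)$ of the linearized equation on two-sided neighbourhoods of $0$. Their values $w(0)$ are dense in $C^\infty(M)$, and $\tilde w=A_tw(t)$ is smooth by~\eqref{int}. Choose such solutions $w_0,\dots,w_l$ so that $w_0>0$ and both $(w_i/w_0)_i$ and $(\tilde w_i/\tilde w_0)_i$ are embeddings into $\mathbb R^l$ near $t=0$. Since $\tilde w_i/\tilde w_0=(w_i/w_0)\circ Y_t$, the map $Y_t$ is a diffeomorphism depending smoothly on $t$. The factor $\omega=\tilde w_0/(w_0\circ Y_t)$ is also smooth.

We may now differentiate~\eqref{int} to get $\dot A+AL=\tilde LA$. The second-order terms say that $\tilde a^{ij}(t,X,U)$ is the push-forward of $a^{ij}(t,x,u)$ by $X_t$. By density this holds for all $u\in\cO$. The function $U$ is continuous. Indeed, the graphs of the solutions with data $u+\mathrm{const}$ at a slightly earlier time foliate a neighbourhood of the graph of a smooth $u$, and their images depend continuously on the constant. As $\p_{\tilde u}\tilde a^{ij}\ne0$, the implicit function theorem shows that $U$ is smooth. Finally, $U_u\neq0$ by~\eqref{wc}.
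\end{proof}

\section{Proof of Theorem~\ref{t3}}\label{s6}

Norm continuity of $d\Phi_t$ is no longer available. We use instead the second variations of the time derivatives of $V$. The pseudodifferential calculus needed here can be found in \cite{Ta}. Fix $u\in\cO$ at $t=0$ and put $A=d\Phi_0(u)$.

\medskip\noindent{\bf Step 1. Invariant quadratic forms.}
Write the equation as $u_t=F(t,u)$, and let $L=dF$. Put $I_0=V$ and $I_{k+1}=\p_tI_k+dI_k(F)$. Differentiating the identity of Theorem~\ref{t2} along solutions gives $I_k=\tilde I_k\circ\Phi_t$.

Each $I_k$ is the integral of a differential expression. Hence $dI_k$ is integration against a smooth function, and $d^2I_k(w,w')=\langle Q_kw,w'\rangle$ for a symmetric differential operator $Q_k$. The right side of~\eqref{e2} has the form $\Delta F_2+\Div F_1+F_0$, where the $F_i$ depend only on $(t,x,u)$. So $dI_k(d^2F(w,w'))=\int\rho_kww'$ with $\rho_k$ smooth. Along the solution we therefore have
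\begin{equation}\label{Q}
Q_0=q,\qquad Q_{k+1}=\mathsf dQ_k+\rho_k,\qquad\text{where}\quad \mathsf dQ:=\dot Q+L^*Q+QL .
\end{equation}
In particular, $Q_k$ is elliptic of order $2k$, with principal symbol $q(-2p_0)^k$.

Differentiating $I_k=\tilde I_k\circ\Phi_0$ twice gives
\[
\langle Q_kw,w'\rangle-\langle\tilde Q_kAw,Aw'\rangle=d\tilde I_k\bigl(d^2\Phi_0(w,w')\bigr).
\]
The maps $A$, $A^{-1}$ and $d^2\Phi_0$ are continuous from $C^\infty$ to $L^2$. Hence there is an integer $m$, \emph{independent of $k$}, such that $\|Aw\|\le C\|w\|_m$ and
\begin{equation}\label{QA}
|\langle Q_kw,w'\rangle-\langle\tilde Q_kAw,Aw'\rangle|\le C_k\|w\|_m\|w'\|_m ,
\end{equation}
and the same holds for $A^{-1}$. For level sets of mass, extend $A$ to an isomorphism $C^\infty(M)\to C^\infty(\tilde M)$ by $A1=1$. These estimates persist, since $Q_k1$ and $\tilde Q_k1$ are smooth.

By~\eqref{QA} and G\aa rding's inequality, $A$ and $A^{-1}$ are bounded on $H^k$ for all integers $k\ge m$. Also $q$ and $\tilde q$ have the same sign, since otherwise we would get $\|w\|_k\le C\|w\|_m$ for $k>m$.

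\medskip\noindent{\bf Step 2. Invariant operators.}
Fix $l\ge0$. Increase $m$ so that $m\ge l+1$, and take $k\ge m+2l+3$. Let $G_0=\pm Q_k+C$, with the sign and the constant chosen so that $G_0$ and $\tilde G_0$ are positive definite for small $t$. Put
\[
G_j=\mathsf d^jG_0,\qquad T_j=G_0^{-1}G_j .
\]
The operator $T_j$ has order $2j$. By~\eqref{Q}, $G_j\mp Q_{k+j}$ has order at most $2j$. So~\eqref{QA} shows that $Z_j=A^*\tilde G_jA-G_j$ is bounded from $H^m$ to $H^{-m}$ for $j\le l+1$. Therefore
\begin{equation}\label{TA}
\tilde T_jA-AT_j=\tilde G_0^{-1}(A^*)^{-1}(Z_j-Z_0T_j)\colon\ H^{m+2j}\to H^{2k-m}
\end{equation}
is bounded.

Direct calculation gives $T_{j+1}=T_1T_j+\dot T_j-[L,T_j]$. Put $\Gamma=L-\frac12T_1$. The derivation $T\mapsto\dot T-[\Gamma,T]$ thus sends $T_j$ to $T_{j+1}-\frac12(T_1T_j+T_jT_1)$. Define
\[
P_0=-\tfrac12T_1,\qquad P_{j+1}=\dot P_j-[\Gamma,P_j].
\]
Then $P_j$ is a universal linear combination of products $T_{j_1}\cdots T_{j_i}$ with $j_1+\dots+j_i=j+1$. By~\eqref{TA}, for $j\le l$ the operator $\tilde P_jA-AP_j$ is bounded from $H^{m+2l+2}$ to $H^{2k-m-2l-2}$. Hence it is compact on $H^k$.

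Let us find the symbol of $P_j$. We have $2\Gamma=L-G_0^{-1}L^*G_0-G_0^{-1}\dot G_0$. Write $G_0=qG$. The principal symbol of $G$ is a constant multiple of $p_0^k$, so $[q^{-1}L^*q,G]$ has order at most $2k$. Modulo operators of order zero, $L=\Div(a\nabla\,\cdot)+(b+a_u\nabla u)\cdot\nabla$ and
\[
\Gamma=\tfrac12(L-q^{-1}L^*q)=\beta\cdot\nabla .
\]
By induction, $P_j$ has order at most two, and its symbol of order two is $p_j$.

\medskip\noindent{\bf Step 3. Matching of geodesics.}
Replace $P_j$ by $G_0^{1/2}P_jG_0^{-1/2}$, do the same for $\tilde P_j$, and replace $A$ by $\tilde G_0^{1/2}AG_0^{-1/2}$. The principal symbols do not change. Now $A$ is an isomorphism of $L^2$ spaces and the operators $K_j=\tilde P_jA-AP_j$, $j\le l$, are compact. The operator $P_0=-\frac12G_0^{-1/2}G_1G_0^{-1/2}$ is self-adjoint.

For large $C$, $\Lambda=(P_0+C)^{1/2}$ is a pseudodifferential operator with principal symbol $\sqrt{p_0}$. The operator
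\[
\tilde\Lambda A-A\Lambda=\frac1\pi\int_0^\infty\lambda^{1/2}(\lambda+\tilde\Lambda^2)^{-1}K_0(\lambda+\Lambda^2)^{-1}\,d\lambda
\]
is compact. By Duhamel's formula, so is $e^{i\tau\tilde\Lambda}A-Ae^{i\tau\Lambda}$ for each real $\tau$. For $R_j=\Lambda^{-2}P_j$, the operator $\tilde R_jA-AR_j=\tilde\Lambda^{-2}(K_j-K_0R_j)$ is compact too. So, modulo compact operators, $A$ conjugates $R_{j\tau}=e^{i\tau\Lambda}R_je^{-i\tau\Lambda}$ to $\tilde R_{j\tau}$.

Let $\phi_\tau$ be the geodesic flow of $g_u$ on $\Sigma=\{p_0=1\}$. By Egorov's theorem, $R_{j\tau}$ is a pseudodifferential operator of order zero whose principal symbol on $\Sigma$ is $p_j\circ\phi_\tau$. Given $\zeta\in\Sigma$, any finite sum $\sum(R_{j\tau}-p_j(\phi_\tau\zeta))^2$ is not elliptic, hence not Fredholm. The same is then true of $\sum(\tilde R_{j\tau}-p_j(\phi_\tau\zeta))^2$, so its principal symbol has a zero.

Put $\Theta=(p_1,p_2,\dots)$. Since $l$ is arbitrary and $\tilde\Sigma$ is compact, for every $\zeta\in\Sigma$ there is $\tilde\zeta\in\tilde\Sigma$ with
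\begin{equation}\label{geo}
\Theta(\phi_\tau\zeta)=\tilde\Theta(\tilde\phi_\tau\tilde\zeta)\qquad\text{for all }\tau\in\mathbb R .
\end{equation}
The same holds with the equations interchanged.

If $n=1$, the two circles have equal lengths by Theorem~\ref{t2}. Sending the base point of $\phi_\tau\zeta$ to that of $\tilde\phi_\tau\tilde\zeta$ defines an isometry $X$, and~\eqref{geo} gives~\eqref{loc}.

\medskip\noindent{\bf Step 4. The case $n\ge2$.}
Let $d=n(n+1)/2$. Call $u$ \emph{generic} if the sequences $\Theta(\zeta_0),\dots,\Theta(\zeta_d)$ are linearly independent whenever the $\zeta_i$ are nonzero covectors over distinct points. We claim that generic functions form a residual set.

Given a nonzero covector $\xi$ at $x_0$, choose a unit covector $\eta\perp\xi$. Add to $u$ a function that equals $\epsilon(\eta\cdot(x-x_0))^{2j}/(2j)!$ near $x_0$ in normal coordinates. This does not change $p_i(x_0,\xi)$ for $i<j$. By~\eqref{pj}, the terms of order $2j$ in $p_j$ are
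\[
a^ja_u(\Delta^ju)|\xi|^2+2a^j(a_u-aq_u/q)\,(\nabla^2\Delta^{j-1}u)(\xi,\xi).
\]
So $p_j(x_0,\xi)$ changes by $\epsilon a^ja_u|\xi|^2$. The perturbation can be cut off near $x_0$, and its mass can be corrected away from any given finite set.

Let $\mathcal Z$ be the manifold of tuples $(\zeta_0,\dots,\zeta_d,\mathbf c)$, where the $\zeta_i$ are $g$-unit covectors over distinct points and $\mathbf c$ is a unit vector in $\mathbb R^{d+1}$. Take $l>\dim\mathcal Z$. We have just shown that $\Psi=\bigl(\sum_i\mathbf c_i\,p_j[u](\zeta_i)\bigr)_{j=1}^l$ is a submersion in $u$. For a compact $\mathcal K\subset\mathcal Z$, the set of $u$ for which $\Psi$ has no zero on $\mathcal K$ is open. It is also dense. Indeed, take a finite-dimensional family through a given $u$ for which $\Psi$ is a submersion near $\{u\}\times\mathcal K$. The zero set has smaller dimension than the family, so its projection has measure zero. Exhausting $\mathcal Z$ by compact sets proves the claim.

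As $\Phi_0$ is a homeomorphism, both $u$ and $\tilde u$ are generic for a dense set of $u$. Take such a $u$. For $\tilde\zeta\in\tilde\Sigma$, the covectors $\zeta\in\Sigma$ with $\Theta(\zeta)=\tilde\Theta(\tilde\zeta)$ exist by~\eqref{geo} and lie over a single point $\pi(\tilde\zeta)$. The map $\pi$ has a closed graph, so it is continuous. Since the $\tilde p_j$ are quadratic forms, the values of $\tilde\Theta$ on one fibre span a space of dimension at most $d$. Thus $\pi$ takes at most $d$ values on the fibre. The fibre is connected, so $\pi$ is constant on it.

This defines a map $\tilde M\to M$, and the symmetric construction gives its inverse $X$. By~\eqref{geo}, both maps send unit-speed geodesics to unit-speed geodesics. Hence $X$ preserves distances, and it is a smooth isometry from $g_u$ to $\tilde g_{\tilde u}$ by the Myers--Steenrod theorem. In~\eqref{geo} we then have $\tilde\zeta=X_*\zeta$, which gives~\eqref{loc}.

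An arbitrary $u$ is a $C^\infty$ limit of such functions. An isometry is determined through exponential maps by its 1-jet at one point. So a subsequence of the corresponding isometries converges in $C^\infty$, and~\eqref{loc} passes to the limit. \qed

\section{Proof of Theorem~\ref{t4}}\label{s7}

{\bf Invariants.}
In the coordinate $y=\int f^{1/2}dx$, equation~\eqref{e1} reads
\[
u_t=(Du_y)_y+b(y,u)u_y,\qquad b=kK-\frac{k_y}kD,\quad k=f^{-1/2}.
\]
In this section $s$ is the arc length, $ds=r\,dy$, and a prime denotes $\p_v$. Put
\[
\cD=\p_t-\beta\p_y,\qquad \kappa=v_s,\qquad \lambda=\kappa_s,\qquad J=rb_v,\qquad \theta=-p_1/(2p_0).
\]
From~\eqref{pj} we get $r\beta=rb-(\ln|r^2r_{uu}|)_s$, $\theta=r_t/r-(r\beta)_s$ and $[\cD,\p_s]=-\theta\p_s$. The equation gives $r_t/r=(\ln r)_{ss}-\eps\kappa^2+br_s$ and $\cD u=u_{ss}+(\ln|rr_{uu}|)_uu_s^2$. In terms of~\eqref{vS}, these formulas become
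\begin{equation}\label{th}
\theta=2(S\kappa)_s-\eps\kappa^2-J\kappa-b_y,\qquad \cD v=\lambda+S\kappa^2 .
\end{equation}
Put $W=\cD\theta-\theta_{ss}+2\theta^2$. Using $\cD\kappa=(\cD v)_s-\theta\kappa$ and $\cD\lambda=(\cD\kappa)_s-\theta\lambda$, we find
\begin{equation}\label{W1}
W=-4S'\kappa\lambda_s+(4S^2-4S'+2\eps)\lambda^2+W_1\lambda+W_0,
\end{equation}
where $W_0$, $W_1$ depend only on $y,v,\kappa$. If $f=1$ and $S$ is constant, then
\begin{equation}\label{W2}
W=(4S^2+2\eps)\lambda^2+2(J'-SJ)\kappa\lambda+(J''+SJ'+\eps J)\kappa^3+J^2\kappa^2 .
\end{equation}

Suppose that a weak transformation exists, and fix $t$. Note that $p_2=(4\theta^2-2\cD\theta)p_0$. Identify the circles by the isometry $X$ of Theorem~\ref{t3}, reflecting $\tilde x$ if necessary. Then, as functions of $s$,
\begin{equation}\label{rel}
\theta=\tilde\theta,\qquad W=\tilde W .
\end{equation}
We are free to shift $\tilde v$ and to change its sign. The latter changes the signs of $\tilde\kappa$, $\tilde S$ and $\tilde J$.

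\medskip\noindent{\bf Splitting.}
The systems of ordinary differential equations met below are obtained from the coefficients of the two equations by differentiation, algebraic operations and local solution of implicit equations. Constants of integration count as unknowns. There are countably many such systems, and they do not depend on $u$. On a given compact interval, the functions $u(y)$ produced by one system in normal form lie in a countable union of compact subsets of $C^\infty$. By Baire's theorem we can choose $u$ so that neither $u$ nor $\tilde u$ is produced in this way on any interval.

This choice justifies the following rule. Let a tuple $\zeta$ containing $y$ and $v$ satisfy $\zeta_s=H(\zeta,\omega)$, where $\omega$ is one more function of $s$. If a polynomial in $\omega$ with coefficients depending on $\zeta$ vanishes on an interval, then all its coefficients vanish there. Otherwise $\omega$ would be a simple root of some $\omega$-derivative of the polynomial on a subinterval, and the system would close. We call this \emph{splitting with respect to $\omega$}, and we shrink intervals without comment.

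We claim that, after a shift and possibly a change of sign of $\tilde v$, on some interval
\begin{equation}\label{goal}
\tilde v=v,\qquad\tilde\eps=\eps,\qquad\tilde S=S,\qquad\tilde J=J,\qquad\tilde b_{\tilde y}=b_y,
\end{equation}
or else $f=\tilde f=1$, $J=\tilde J=0$, and $(\eps,S)=(\tilde\eps,\tilde S)$ is constant.

First, $S\equiv0$ and $\tilde S\not\equiv0$ is impossible. In that situation $\theta=\tilde\theta$ expresses $\tilde\lambda$ through $\zeta=(y,v,\kappa,\tilde y,\tilde v,\tilde\kappa)$. Then $\tilde W$ is of degree at most one in $\lambda$, while $W=2\eps\lambda^2+\cdots$, contrary to splitting. The reverse situation is excluded in the same way.

If $S\tilde S\ne0$, express $\lambda$ and $\tilde\lambda$ through $\zeta$ and $\theta$, and split $W=\tilde W$ with respect to $\theta_s$. By~\eqref{W1}, $S'\kappa/S=\tilde S'\tilde\kappa/\tilde S$. So $\tilde S(\tilde v)/S(v)$ is constant. Three cases remain, and the last two occur only in part~(a), where $b_y=\tilde b_{\tilde y}=0$.

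\medskip\noindent
1. \emph{$S$ and $\tilde S$ are nonconstant.} Then $\tilde v=\sigma(v)$, where $\sigma$ depends on one constant. Splitting $\theta=\tilde\theta$ with respect to $\lambda$ gives $\tilde S\sigma'=S$, so the first terms in~\eqref{th} cancel. Splitting the rest with respect to $\kappa$ gives $\tilde\eps\sigma'^2=\eps$, $\tilde J\sigma'=J$ and $\tilde b_{\tilde y}=b_y$. This is~\eqref{goal}.

\medskip\noindent
2. \emph{$S$ and $\tilde S$ are nonzero constants.} Substituting $\lambda=(\theta+\eps\kappa^2+J\kappa)/(2S)$ in~\eqref{W2} gives $W=\alpha\theta^2+e\theta+e_0(v,\kappa)$, where
\[
\alpha=1+\frac{\eps}{2S^2},\qquad e=2\alpha\eps\kappa^2+\Bigl((2\alpha-1)J+\frac{J'}S\Bigr)\kappa .
\]
Splitting with respect to $\theta$ gives $\alpha=\tilde\alpha$ and $e=\tilde e$. So $\tilde\eps=\eps$, and we may take $\tilde S=S$. Differentiating $e=\tilde e$ and splitting again gives $e_\kappa=\tilde e_{\tilde\kappa}$. If $\tilde\kappa=\kappa$, then $\theta=\tilde\theta$ implies~\eqref{goal}. Suppose that $\tilde\kappa\ne\kappa$.

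For $\alpha\ne0$ write $e=2\alpha\eps((\kappa+j)^2-j^2)$, where $j=((2\alpha-1)J+J'/S)/(4\alpha\eps)$. Then $\kappa+j=\tilde\kappa+\tilde\jmath$ and $j^2=\tilde\jmath^{\,2}$. Hence $\tilde\jmath=-j\ne0$ and $\tilde\kappa=\kappa+2j$. Differentiating $\tilde\jmath=-j$ and splitting with respect to $\kappa$ shows that $j$ is constant, so $\tilde\lambda=\lambda$. Splitting $\theta=\tilde\theta$ now gives $J=2\eps j$. The definition of $j$ becomes $2\alpha j=(2\alpha-1)j$, a contradiction.

For $\alpha=0$ we have $S^2=\frac12$, $\eps=-1$ and $e=(J'/S-J)\kappa$. The relations $e=\tilde e$ and $e_\kappa=\tilde e_{\tilde\kappa}$ force $J'=SJ$ and $\tilde J'=S\tilde J$. Then $W=J^2\kappa^2$ by~\eqref{W2}. Differentiating $J^2\kappa^2=\tilde J^2\tilde\kappa^2$ and splitting with respect to $\theta$ gives $J^2\kappa=\tilde J^2\tilde\kappa$. Hence $J=\tilde J=0$, which is the second alternative of the claim.

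\medskip\noindent
3. \emph{$S=\tilde S=0$.} Put $n_0=2\eps\kappa+J$. Then $n_0^2=J^2-4\eps\theta$ and $\theta_s=-n_0\lambda-J'\kappa^2$. By the choice of $u$, none of $n_0$, $\tilde n_0$, $\theta$ vanishes on an interval. Splitting $W=\tilde W$ with respect to $\theta_s$ gives $\eps/n_0^2=\tilde\eps/\tilde n_0^2$. So $\tilde\eps=\eps$, we may take $\tilde n_0=n_0$, and then $\tilde J^2=J^2$. If $\tilde J=J$, we obtain~\eqref{goal}. Otherwise $\tilde J=-J\ne0$ and $\tilde\kappa=\kappa+\eps J$. As in Case~2, $J$ is then constant and $\tilde\lambda=\lambda$. Now $W=2\eps\lambda^2-J\kappa\theta$, and $W=\tilde W$ reads $Jn_0\theta=0$, a contradiction. The claim is proved.

\medskip\noindent{\bf Necessity in part (a).}
In both alternatives the two equations have the same $\eps$, $S(v)$ and $J(v)$ on an interval. By~\eqref{vS}, the functions $1/r$ and $u/r$ form a basis of solutions of
\begin{equation}\label{curve}
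\varphi''+S\varphi'+\eps\varphi=0,
\end{equation}
with Wronskian $u'/r^2$. The function $\psi/r$ solves the same equation with right side $Ju'/r^2$. Hence there are constants such that
\[
\frac1{\tilde r}=\frac{c_1+c_2u}r,\qquad\frac{\tilde u}{\tilde r}=\frac{c_3+c_4u}r,\qquad
\frac{\tilde\psi}{\tilde r}=c_0\frac\psi r+\frac{c_6-c_5\tilde u}{\tilde r},
\]
where $c_0=c_1c_4-c_2c_3\neq0$. This is~\eqref{pet}.

\medskip\noindent{\bf Part (b).}
Only Case~1 occurs. The analytic functions $J-\tilde J$ and $b_y-\tilde b_{\tilde y}$ of $(y,\tilde y,v)$ vanish along our curve. By differentiation and splitting with respect to $\kappa$, so do all their iterated derivatives along $\p_v$ and $r^{-1}\p_y+\tilde r^{-1}\p_{\tilde y}$.

If $\tilde r/r$ is nonconstant, these two fields and their commutator span the tangent space at some point of the curve. Then both functions vanish identically. In particular $b_{yy}=0$, and periodicity gives $b_y=0$. If $k$ were nonconstant, this would force $K$ to be a constant multiple of $D$, and $k$ would solve an autonomous first-order equation. Such an equation has no nonconstant periodic solution. So $f$ is constant, and similarly so is $\tilde f$. Now part~(a) applies.

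If $\tilde r/r$ is constant, rescale $\tilde y$ so that $\tilde r=r$. This changes neither $\tilde J$ nor $\tilde b_{\tilde y}$. By~\eqref{curve}, $\tilde u$ is an affine function of $u$, so we may assume $\tilde u=u$ and $\tilde D=D$. Along the curve $\tilde y=y+y_0$, and the two functions vanish on this whole plane. Thus $b(y,u)-\tilde b(y+y_0,u)$ is constant. A Galilean transformation removes this constant, so the equations are point equivalent.

\medskip\noindent{\bf Sufficiency in part (a).}
Take a constant $\bar u$ at which~\eqref{pet} is defined. Consider the smooth functions of period $1$ with mean $\bar u$. For data in a small Sobolev neighbourhood of $\bar u$, the solution $u(\tau)$ tends to $\bar u$ exponentially. It depends smoothly on the data in exponentially weighted spaces, by the implicit function theorem. So
\[
C(u)=-\int_0^\infty\!\!\int_0^1\bigl(\psi(u(\tau,x))-\psi(\bar u)\bigr)\,dx\,d\tau
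\]
is a smooth functional of the data $u$. Let $z_0$ be the antiderivative of $u-\bar u$ with zero mean. Along each solution, $z=\bar ux+\psi(\bar u)t+z_0+C(u)$ is the unique potential whose graph approaches the plane $z=\bar ux+\psi(\bar u)t$ as $t\to\infty$.

Apply~\eqref{pet} to this potential. The result $\tilde u=\Phi_t(u)$ has period $|c_1+c_2\bar u|$ and mean $(c_3+c_4\bar u)/(c_1+c_2\bar u)$. The map $\Phi_t$ is smooth, because composition and inversion of diffeomorphisms are smooth on $C^\infty$ \cite{Ham}. The linear map~\eqref{pet} preserves the normalization of the potential, so the inverse PET gives the inverse of $\Phi_t$. Hence $\Phi$ is a weak transformation. \qed

\section{Conclusion}

For nonlinear diffusion on closed manifolds, the form of transformations that group analysis postulates is a consequence of their differentiability. Strong transformations are point transformations (Theorem~\ref{t1}). Weak ones satisfy the differential relations~\eqref{loc}. For analytic equations~\eqref{e1} with $f=1$ and $(D^{-1/2})_{uu}\ne0$, they relate exactly the same pairs of equations as the potential equivalence group does (Theorem~\ref{t4}).

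Some questions are not settled here. We have not treated boundaries or noncompact domains. Theorem~\ref{t3} excludes zeros of $q$, and hence the critical power $D=u^{-2/n}$. For variable density and constant $S$, Theorems~\ref{t1}--\ref{t3} apply, but we have not solved the relations~\eqref{rel}.

\begin{thebibliography}{99}\footnotesize\itemsep=0pt
\bibitem{AN} Agmon S. and Nirenberg L., Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, {\it Comm. Pure Appl. Math.} {\bf 20} (1967), 207--229.
\bibitem{An} Anco S.C., Local and nonlocal symmetry operators of the heat equation, arXiv:2612.22389.
\bibitem{ABE} Arendt W., Biegert M. and ter Elst A.F.M., Diffusion determines the manifold, {\it J. Reine Angew. Math.} {\bf 667} (2012), 1--25.
\bibitem{BK} Bluman G. and Kumei S., On the remarkable nonlinear diffusion equation $(\p/\p x)[a(u+b)^{-2}(\p u/\p x)]-(\p u/\p t)=0$, {\it J. Math. Phys.} {\bf 21} (1980), 1019--1023.
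\bibitem{BRK} Bluman G.W., Reid G.J. and Kumei S., New classes of symmetries for partial differential equations, {\it J. Math. Phys.} {\bf 29} (1988), 806--811.
\bibitem{DS} Duistermaat J.J. and Singer I.M., Order-preserving isomorphisms between algebras of pseudo-differential operators, {\it Comm. Pure Appl. Math.} {\bf 29} (1976), 39--47.
\bibitem{FS} Foias C. and Saut J.-C., Asymptotic behavior, as $t\to+\infty$, of solutions of Navier--Stokes equations and nonlinear spectral manifolds, {\it Indiana Univ. Math. J.} {\bf 33} (1984), 459--477.
\bibitem{Ham} Hamilton R.S., The inverse function theorem of Nash and Moser, {\it Bull. Amer. Math. Soc.} {\bf 7} (1982), 65--222.
\bibitem{Ha} Hartman P., On local homeomorphisms of Euclidean spaces, {\it Bol. Soc. Mat. Mexicana} {\bf 5} (1960), 220--241.
\bibitem{KV} Krasil'shchik I.S. and Vinogradov A.M., Nonlocal trends in the geometry of differential equations, {\it Acta Appl. Math.} {\bf 15} (1989), 161--209.
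\bibitem{Li} Lisle I.G., {\it Equivalence transformations for classes of differential equations}, Ph.D. thesis, University of British Columbia, 1992.
\bibitem{LLS} Liu R., Lu K. and Shi L., A Hartman--Grobman theorem for the Navier--Stokes equation on $\mathbb T^3$, arXiv:2610.08058.
\bibitem{Lu} Lu K., A Hartman--Grobman theorem for scalar reaction-diffusion equations, {\it J. Differential Equations} {\bf 93} (1991), 364--394.
\bibitem{MSS} Mikhailov A.V., Shabat A.B. and Sokolov V.V., The symmetry approach to classification of integrable equations, in {\it What is integrability?}, Springer, 1991, 115--184.
\bibitem{Ov} Ovsiannikov L.V., Group properties of the nonlinear heat equation, {\it Dokl. Akad. Nauk SSSR} {\bf 125} (1959), 492--495.
\bibitem{PI1} Popovych R.O. and Ivanova N.M., New results on group classification of nonlinear diffusion--convection equations, {\it J. Phys. A} {\bf 37} (2004), 7547--7565.
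\bibitem{PI2} Popovych R.O. and Ivanova N.M., Potential equivalence transformations for nonlinear diffusion--convection equations, {\it J. Phys. A} {\bf 38} (2005), 3145--3155.
\bibitem{RS} Rodrigues H.M. and Sol\`a-Morales J., An invertible contraction that is not $C^1$-linearizable, {\it C. R. Math. Acad. Sci. Paris} {\bf 340} (2005), 847--850.
\bibitem{Ta} Taylor M.E., {\it Pseudodifferential operators}, Princeton University Press, 1981.
\bibitem{Ta3} Taylor M.E., {\it Partial differential equations III. Nonlinear equations}, 2nd ed., Springer, 2011.
\bibitem{Zw} Zworski M., {\it Semiclassical analysis}, American Mathematical Society, 2012.
\end{thebibliography}

\end{document}
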